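\documentclass[a4paper,10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theo}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}

\title{Which competition kernels force convergence in a spatially structured Lotka-Volterra type system?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
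\maketitle

\begin{abstract}
We consider one or two populations which diffuse in a bounded habitat and compete through nonlocal kernels $I_{ij}(x,y)$. Leman, M\'el\'eard and Mirrahimi proved that every solution converges to a steady state if the kernels do not depend on $x$ and a certain determinant does not vanish. In dimension $d\geq2$, we find all the kernels for which convergence holds whatever the growth rates: $I_{11}$ and $I_{22}$ must be independent of $x$, and so must $I_{12}$ and $I_{21}$ unless one of them is zero. No determinant condition is needed. For all other kernels, the growth rates alone can be chosen so that the system reproduces any given finite dimensional vector field, up to a rotation factor and a small $C^1$ error. In particular, for a single population, every kernel which depends on $x$ produces stable cycles and chaos in suitable environments.
\end{abstract}

\section*{Introduction}

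When individuals move in a heterogeneous habitat and share resources, the mortality at one place depends on the whole population. Large population limits of individual-based models then give nonlocal reaction-diffusion equations \cite{CM}. For two types with densities $g_1,g_2$ in a domain $\X\subset\R^d$, we consider
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\p_t g_i=m_i\Delta g_i+\Big(a_i(x)-\sum_{j=1,2}\int_\X I_{ij}(x,y)g_j(t,y)dy\Big)g_i &&\text{in }\X,\\
&\p_n g_i=0&&\text{on }\p\X,\qquad i=1,2.
\end{aligned}\right.
\end{equation}
The constants $m_i>0$ are the diffusion rates, and the growth rates $a_i$ describe the environment. In adaptive dynamics one needs to know that such a population settles at a steady state between two rare mutations. We ask which kernels guarantee this. Following \cite{Co}, we call a kernel \emph{blind} if it does not depend on $x$.

\medskip\noindent
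The main theorem of Leman, M\'el\'eard and Mirrahimi \cite[Theorem 2.3]{LMM} gives convergence for \eqref{sys} when the four kernels are blind and a determinant, which depends on the environment, is nonzero. They leave general kernels open, even for one type. Systems of several types with constant kernels are studied in \cite{BDV}. For one type, Coville \cite{Co} proved convergence for blind kernels and, the growth rate being fixed, for their small perturbations. Positive definite kernels give convergence in a homogeneous setting \cite{Po}, and also, under further assumptions, when there is no diffusion \cite{JR}.

Negative results are recent, and concern kernels $b(x)c(y)$. Coville and Girardin \cite{CG} gave stability criteria, and a discrete example with three states whose positive equilibrium is unstable. The closest work to ours is that of Lou and Xin \cite{LX}. On an interval and for small diffusion, they construct particular functions $a$, $b$, $c$ for which a Hopf bifurcation occurs and stable periodic solutions exist. In these examples the kernel is part of the construction, so they do not tell what happens for a given kernel.

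\medskip\noindent
Our main result, Theorem \ref{main}, is a necessary and sufficient condition on the kernels for convergence in every environment. It holds in any domain of dimension $d\geq2$ and for any diffusion rates. The sufficient part, which is valid also for $d=1$, removes the determinant condition of \cite{LMM} and covers one-way competition with an arbitrary kernel. Most of the work is in the necessary part, which we prove in a strong form (Theorems \ref{univ1} and \ref{univ2}): as soon as the condition fails, arbitrary finite dimensional dynamics occur. We do not obtain the classification for $d=1$. Proposition \ref{oned} shows that our mechanism is absent there for some non-blind kernels.

\medskip\noindent
Section \ref{sec:mon} concerns one type, and Section \ref{sec:dim} states the results for two types. The proofs of the theorems are in Section \ref{sec:proof}.

\medskip\noindent
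Several of our tools are borrowed. The realization of jets on a centre manifold goes back to Fiedler and Pol\'a\v cik \cite{FP,Pol}; see also \cite{PR}. There the nonlinearity is designed, whereas here it is given. Operators whose low spectrum imitates a weighted graph were built by Colin de Verdi\`ere \cite{CdV}, and a reduction to three wells is used in \cite{LX}. Replacing a delay by a chain of compartments is the linear chain trick \cite{McD}. The new ingredient is a network of parallel chains, whose positive weights solve a moment problem and control all the jets.

\medskip\noindent
Notation: $\X$ is a bounded connected open subset of $\R^d$ with $C^3$ boundary, and $L^k=L^k(\X)$. A \emph{kernel} is a function $I(x,y)\geq0$ such that $x\mapsto I(x,\cdot)$ is continuous from $\overline\X$ to $L^2$. This includes the nonnegative functions in $C(\overline\X\times\overline\X)$ and the blind $L^2$ kernels of \cite{LMM}. We write $I[g](x)=\int_\X I(x,y)g(y)dy$, so that $\|I[g]\|_{L^\infty}\leq C\|g\|_{L^2}$. Growth rates belong to $L^\infty$, and $\Delta$ always carries the Neumann condition. The reaction terms are then continuous polynomial maps on $L^2$, and nonnegative data in $L^2$ give unique global nonnegative solutions. We will use the classical smoothing estimate
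\begin{equation}\label{smooth}
\p_th=m\Delta h+Vh+k,\quad |V|\leq M\quad\Longrightarrow\quad
\|h(1)\|_{L^\infty}\leq C_{m,M}\big(\|h(0)\|_{L^2}+\sup_{[0,1]\times\X}|k|\big).
\end{equation}
Applied to a difference, it shows that a solution which converges to a steady state in $L^2$ also converges uniformly.

\section{Monomorphic population}\label{sec:mon}

With a single type the model is
\begin{equation}\label{mono}
\p_tg=m\Delta g+(a-I[g])g\quad\text{in }\X,\qquad \p_ng=0\quad\text{on }\p\X,
\end{equation}
where $m>0$ and $I$ is a kernel with $I\geq I_->0$.

\subsection{Blind competition}

Let $H$ be the principal eigenvalue of $L=m\Delta+a$, and let $A>0$ be its eigenfunction with $\|A\|_{L^2}=1$. We need a nonautonomous form of the convergence result of \cite{Co,LMM}.

\begin{lemma}\label{blind}
Let $g\geq0$, $g\not\equiv0$, solve $\p_tg=Lg+(V(t,x)-s(t))g$, where $s$ is continuous, $V$ is bounded and $\|V(t)\|_{L^\infty}\to0$. Set $\rho=\int_\X gA$. Then $g/\rho\to A$ in $L^2$, exponentially fast if $V=0$. If moreover $s=I[g]$ for a blind kernel $I\geq I_->0$, then $g\to\max(H,0)A/\mu$ in $L^2$, where $\mu=\int_\X IA$.
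\end{lemma}

\begin{proof}
We have $\dot\rho=(H-s+\bar V)\rho$, where $\bar V=\rho^{-1}\int VgA$ satisfies $|\bar V|\leq\|V\|_{L^\infty}$. The function $h=g/\rho-A$ is orthogonal to $A$ and solves $\p_th=(L-H)h+(V-\bar V)(A+h)$. If $c>0$ is the spectral gap of $L$, then
$$\tfrac12\tfrac{d}{dt}\|h\|_{L^2}^2\leq-c\|h\|_{L^2}^2+2\|V\|_{L^\infty}(1+\|h\|_{L^2})\|h\|_{L^2}.$$
This gives the first claim. For the second, $\dot\rho=\big(H+o(1)-(\mu+o(1))\rho\big)\rho$, and we compare with logistic equations.
\end{proof}

\subsection{Competition which is not blind}

Let $n\geq1$, let $\B$ be the closed unit ball of $\R^{2n-1}$, and let $\T=\R/2\pi\mathbb Z$. An odd dimension is no restriction, since a contracting direction can be added to any vector field.

\begin{definition}\label{def:real}
Let $f\in C^1(\B;\R^{2n-1})$ and $\eps>0$. Equation \eqref{mono}, or system \eqref{sys}, \emph{$\eps$-realizes} $f$ if there exist a $C^1$ embedding $\Phi$ of $\B\times\T$ into $L^2$, or $L^2\times L^2$, whose values are strictly positive, constants $\tau>0$ and $\omega>1/\eps$, and a map $(R_1,R_2)$ of $C^1$ norm less than $\eps$, such that $\Phi(\xi(t/\tau),\theta(t/\tau))$ is a solution whenever
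\begin{equation}\label{red}
\dot\xi=f(\xi)+R_1(\xi,\theta),\qquad\dot\theta=\omega+R_2(\xi,\theta).
\end{equation}
It does so \emph{stably} if $\Phi$ maps each asymptotically stable compact invariant set of \eqref{red}, contained in the interior of $\B\times\T$, to an asymptotically stable set.
\end{definition}

\begin{theo}\label{univ1}
Let $d\geq2$, $m>0$, and assume that $I$ is not blind. For all $n$, $f$ and $\eps$, there exists $a\in C^\infty(\overline\X)$ such that \eqref{mono} stably $\eps$-realizes $f$.
\end{theo}

\noindent The proof is given in Section \ref{sec:proof}.

\begin{cor}\label{cor}
Under the same assumptions:

(i) for every $M$, there is a smooth $a$ for which \eqref{mono} has at least $M$ nonconstant positive periodic orbits which are orbitally asymptotically stable;

(ii) there is a smooth $a$ for which \eqref{mono} has a compact invariant set of positive solutions, on which a return map has the full shift on two symbols as a factor.
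\end{cor}

\begin{proof}
(i) Take $n=1$ and $f$ with $M$ interior zeros where $f'<0$. Then $\omega\,d\xi/d\theta=(f+R_1)/(1+R_2/\omega)$ is $C^1$-close to $f$. For small $\eps$, the map $\xi|_{\theta=0}\mapsto\xi|_{\theta=2\pi}$ is therefore a contraction of a small interval around each zero into its interior.

(ii) Take $n=2$ and a field $f$ with a Smale horseshoe. Thus $f$ is transverse to a square $S$, and the return map stretches two disjoint closed horizontal strips $S_0,S_1$ beyond the top and the bottom of $S$, away from the lateral sides. For small $\eps$, the $\xi$-component of the return map of \eqref{red} is uniformly close to this map. So each path joining the bottom and the top of $S\times\T$ contains, for $i=0,1$, a subpath in $S_i\times\T$ whose image is again such a path. As in \cite{KY}, it follows by induction that every finite word is an itinerary, and by compactness that every element of $\{0,1\}^{\mathbb Z}$ is one.
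\end{proof}

\begin{remark}
The theorem applies to the symmetric positive definite kernel $e^{-|x-y|^2}$, and to kernels arbitrarily close to a constant. This is consistent with \cite{Co}, where the admissible perturbation depends on $a$. The factor $\T$ cannot be removed. Indeed, a kernel $b(x)c(y)$ allows at most one positive steady state \cite{CG,LX}, so that a field with two hyperbolic zeros could not be realized without it.
\end{remark}

\subsection{The case of an interval}

The dynamics of Theorem \ref{univ1} bifurcate from a positive steady state with purely imaginary eigenvalues. On an interval, some non-blind kernels have no such state in any environment.

\begin{prop}\label{oned}
Let $\X=(0,1)$ and $I(x,y)=b(x)c(y)$, with $b\in C^1([0,1])$ and $\int_0^1|b'|<\min b$. For all $m$ and $a$, the linearization of \eqref{mono} at a positive steady state $\bar g$ has its spectrum in $\{\re\lambda<0\}$.
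\end{prop}

\begin{proof}
Let $\mathcal Aw=m\bar g^{-2}(\bar g^2w')'$, and let $\bar gw$ be an eigenfunction with $\re\lambda\geq0$. Then $(\lambda-\mathcal A)w=-b\int c\bar gw$. If $\lambda=0$, integration against $\bar g^2$ gives $\int c\bar gw=0$, so $w$ is constant, hence zero. Thus $\lambda\neq0$, and
$$\lambda+\int_0^1c\bar g\,W_b=0,\qquad\text{where } W_b=\lambda(\lambda-\mathcal A)^{-1}b.$$
We claim that $|W_b-b|\leq\int|b'|$. This gives $\re W_b>0$, a contradiction.

Since $b=b(0)+\int b'(y)\mathbf 1_{(y,1)}dy$ and $W_1=1$, it suffices to prove that $\psi=W_b-b$ satisfies $|\psi|\leq1$ when $b=\mathbf 1_{(y,1)}$. On each side of $y$ we have $\mathcal A\psi=\lambda\psi$, hence $\mathcal A|\psi|^2\geq0$. By the Neumann condition, $|\psi|$ is largest at $y^\pm$. At $y$ the flux $q=m\bar g^2\psi'(y)$ is continuous, and $\psi(y^-)-\psi(y^+)=1$. Let $M_-$ and $M_+$ be the integrals of $\bar g^2(m|\psi'|^2+\lambda|\psi|^2)$ over $(0,y)$ and $(y,1)$. Integration by parts gives $M_\pm=\mp q\,\overline{\psi(y^\pm)}$, so $M_-+M_+=q$. The numbers $M_\pm$ lie in the same closed quadrant and are not both zero. Hence $q\neq0$ and $|M_\pm|\leq|q|$, that is, $|\psi(y^\pm)|\leq1$.
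\end{proof}

\section{Dimorphic population}\label{sec:dim}

We return to \eqref{sys}. We fix $m_1,m_2>0$ and four kernels $I_{ij}$, with $I_{11},I_{22}\geq I_->0$.

\subsection{The kernels which force convergence}

\begin{theo}\label{main}
If $d\geq2$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] For all $a_1,a_2\in L^\infty$, every nonnegative solution of \eqref{sys} converges uniformly to a steady state as $t\to+\infty$.
\item[(b)] For all $a_1,a_2\in C^\infty(\overline\X)$, every nonnegative time-periodic solution of \eqref{sys} is a steady state.
\item[(c)] $I_{11}$ and $I_{22}$ are blind, and either $I_{12}$ and $I_{21}$ are both blind, or one of them is identically zero.
\end{enumerate}
The implication (c)$\Rightarrow$(a) holds also for $d=1$.
\end{theo}

Let $(H_i,A_i)$ be the principal eigenpair of $m_i\Delta+a_i$, normalized as above. For blind kernels, set $\mu_{ij}=\int_\X I_{ij}A_j$. The limits are described in \cite{LMM} when $\mu_{11}\mu_{22}\neq\mu_{12}\mu_{21}$. The remaining case is as follows.

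\begin{theo}\label{degenerate}
Let $d\geq1$. Assume that the four kernels are blind, that $\mu_{11}\mu_{22}=\mu_{12}\mu_{21}$, and that both initial densities are nonnegative and nonzero. Set $\kappa=\mu_{21}/\mu_{11}$. If $H_1,H_2\leq0$, the solution tends to $(0,0)$. Otherwise its limit is
\begin{itemize}
\item $(H_1A_1/\mu_{11},0)$ if $H_2<\kappa H_1$,
\item $(0,H_2A_2/\mu_{22})$ if $H_2>\kappa H_1$,
\item $(r_1A_1,r_2A_2)$, for some $r_1,r_2>0$ with $\mu_{11}r_1+\mu_{12}r_2=H_1$, if $H_2=\kappa H_1$.
\end{itemize}
\end{theo}

\subsection{The other kernels}

If $I_{11}$ or $I_{22}$ is not blind, Theorem \ref{univ1} applies to the solutions in which the other type is absent. Up to exchanging the types, there is only one other way in which (c) can fail.

\begin{theo}\label{univ2}
Let $d\geq2$. Assume that $I_{11}$ and $I_{22}$ are blind, that $I_{12}$ is not blind, and that $I_{21}\not\equiv0$. For all $n$, $f$ and $\eps$, there exist $a_1,a_2\in C^\infty(\overline\X)$ such that \eqref{sys} $\eps$-realizes $f$.
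\end{theo}

\begin{remark}
The proof of Corollary \ref{cor} then gives periodic and chaotic solutions in which both types are present, although each type alone always converges. We make no claim on their stability.
\end{remark}

\section{Convergence and realization - The proofs of the theorems}\label{sec:proof}

\subsection{The proof of Theorems \ref{main} and \ref{degenerate}}

Clearly (a) implies (b). If (c) fails, Theorem \ref{univ1} or \ref{univ2} and the proof of Corollary \ref{cor}(i) give a nonconstant periodic solution, so (b) implies (c). Let us assume (c). By \eqref{smooth}, it is enough to prove convergence in $L^2$.

If one initial density is zero, we apply Lemma \ref{blind}. If $I_{21}=0$, this lemma shows that $g_2$ has a limit $g_2^\infty$. Then $I_{12}[g_2]\to I_{12}[g_2^\infty]$ uniformly, and the lemma applies to $g_1$ with $a=a_1-I_{12}[g_2^\infty]$. The case $I_{12}=0$ is symmetric.

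In the remaining case all kernels are blind, all $\mu_{ij}$ are positive, and $\rho_i=\int g_iA_i>0$. Each $\rho_i$ is bounded, since $\dot\rho_i\leq(H_i-I_-\rho_i/\|A_i\|_{L^\infty})\rho_i$. By Lemma \ref{blind}, $g_i/\rho_i\to A_i$ exponentially fast. Hence
$$\dot\rho_i=\rho_i\big(G_i(\rho)+\mathcal E_i(t)\big),\qquad G_i(\rho)=H_i-\mu_{i1}\rho_1-\mu_{i2}\rho_2,\qquad|\mathcal E_i(t)|\leq Ce^{-ct}.$$
We use MacArthur's function \cite{McA}, $W=\sum_id_i\rho_i(H_i-\frac12\sum_j\mu_{ij}\rho_j)$, with $d_1=\mu_{21}$ and $d_2=\mu_{12}$. It is bounded along the solution, and $\dot W=\sum_id_i\rho_iG_i^2+O(e^{-ct})$. So $\rho_iG_i^2$ is integrable. Being uniformly continuous, it tends to $0$. The limit set of $\rho$ is thus a connected subset of $\mathcal S=\{\rho\geq0:\rho_1G_1=\rho_2G_2=0\}$.

If $\mu_{11}\mu_{22}\neq\mu_{12}\mu_{21}$, then $\mathcal S$ is finite and $\rho$ converges. Otherwise $G_2-\kappa G_1=H_2-\kappa H_1$, and therefore
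\begin{equation}\label{first}
\log(\rho_2/\rho_1^\kappa)=(H_2-\kappa H_1)t+C_0+o(1)
\end{equation}
for some constant $C_0$. If $H_2\neq\kappa H_1$, then $\mathcal S$ is again finite, and \eqref{first} shows which component tends to $0$. If $H_2=\kappa H_1$, the limit set lies on the curve $\rho_2=e^{C_0}\rho_1^\kappa$. This curve meets $\mathcal S$ at the origin and in at most one other point, which has positive coordinates. So $\rho$ converges in all cases. Finally, if $H_1,H_2\leq0$ then $\mathcal S=\{0\}$. If some $H_i$ is positive, the limit is not $0$, since $\rho_i$ would then be eventually increasing. \qed

\subsection{The proof of Theorems \ref{univ1} and \ref{univ2}}

We treat the two theorems together, as the cases (M) and (D). The environment will confine the first type to a network of small patches. Almost all the mass sits in one patch, which is fed by a source through long parallel chains. The competition felt along a chain varies only slightly, but it may oscillate many times, and this creates a strong delayed feedback. We state four lemmas, deduce the theorems, and then prove the lemmas.

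\medskip
Fix integers $n\geq1$ and $D\geq2$. Let $\PP$ be the finite dimensional algebra of real polynomials in $z\in\C^n\simeq\R^{2n}$, modulo the terms of degree larger than $D$. Analytic functions are identified with their Taylor polynomials at $0$. If $Y$ is a polynomial vector field with $Y(0)=0$, then $\p_YK=K'(z)Y(z)$ defines a derivation of $\PP$. We set
$$Jz=(\ii z_1,2\ii z_2,\dots,n\ii z_n),\qquad\p=\p_J.$$
The operator $\p$ preserves degrees and has purely imaginary eigenvalues. Consider, in a real Hilbert space $\HH$, an equation with a parameter $r\in\R^\Lambda$,
\begin{equation}\label{abs}
\dot g=Lg+F(g,r).
\end{equation}
Here $L\leq0$ is self-adjoint with compact resolvent, and $F$ is a continuous polynomial map of degree at most two. In finite dimension we may take $L=0$.

\begin{definition}
A \emph{regular centre} of order $D$ of \eqref{abs} is a pair $(K,r)$ in $(\PP\otimes\operatorname{dom}L)\times\R^\Lambda$ such that:
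\begin{enumerate}
\item[(C1)] $\p K=LK+F(K,r)$ in $\PP\otimes\HH$, and $K'(0)$ is injective;
\item[(C2)] the derivative of the map $(K,r)\mapsto\p K-LK-F(K,r)$ at this pair is onto $\PP\otimes\HH$;
\item[(C3)] the eigenvalues of $L+\p_gF(K(0),r)$ on the imaginary axis are $\pm\ii,\dots,\pm n\ii$, and they are algebraically simple.
\end{enumerate}
It is \emph{attracting} if no eigenvalue has a positive real part.
\end{definition}

\noindent
Note that (C1) alone implies that $K(0)$ is a steady state and that $\pm\ii,\dots,\pm n\ii$ are eigenvalues.

\begin{lemma}[Realization]\label{L:real}
Given $f$ and $\eps$, there exists $D$ with the following property. Suppose that \eqref{mono} or \eqref{sys}, with smooth growth rates depending affinely on $r$, has a regular centre of order $D$ with $K(0)>0$ on $\overline\X$. Then, for some $r$, it $\eps$-realizes $f$. It does so stably if the centre is attracting.
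\end{lemma}

Let $E\subset\HH$ have finite dimension, let $\pi_E$ be the orthogonal projection on $E$, and let $L_0\leq0$ be symmetric on $E$. We say that operators $L_k$ as in \eqref{abs} \emph{collapse} to $L_0$ if $(1-L_k)^{-1}\to(1-L_0)^{-1}\pi_E$ in operator norm.

\begin{lemma}[Persistence]\label{L:pers}
(i) In finite dimension, if \eqref{abs} has a regular centre, then every system with close enough coefficients has a nearby one.

(ii) Let $L_k$ collapse to $L_0$, and let $C_k\to C$ be bounded operators converging in norm. In any half-plane $\{\re\lambda>-c\}$ whose boundary avoids the spectrum of $L_0+\pi_EC|_E$, the eigenvalues of $L_k+C_k$ converge, with multiplicities, to those of $L_0+\pi_EC|_E$.

(iii) Let $L_k$ collapse to $L_0$. If $\dot g=L_0g+\pi_EF(g,r)$ has a regular centre in $E$, then for large $k$ the equations $\dot g=L_kg+F(g,r)$ have regular centres which converge to it in $(\PP\otimes\HH)\times\R^\Lambda$.

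In (i) and (iii), attracting centres remain attracting.
\end{lemma}

We now describe the network. Its vertices are a source $*$, a sink $0$, and the pairs $(\ell,h)$ with $1\leq\ell\leq\Lambda$, $1\leq h\leq N$. Its edges form the $\Lambda$ chains $*\to(\ell,N)\to\dots\to(\ell,1)\to0$. With $u_{\ell,N+1}=u_*$ and $q=u_0-1$, the equations are
\begin{equation}\label{net}
\left\{
\begin{aligned}
\dot u_*&=-(b_*p+k_{11}q)u_*,\\
\dot u_{\ell,h}&=\alpha(u_{\ell,h+1}-u_{\ell,h})+(r_\ell-b_{\ell,h}p-k_{11}q)u_{\ell,h},\\
\dot u_0&=\alpha\Big(\sum_\ell c_\ell u_{\ell,1}-u_0\Big)-(b_0p+k_{11}q)u_0.
\end{aligned}\right.
\end{equation}
In case (M), $k_{11}=0$ and $p=q$. In case (D), $k_{11},k_{21},k_{22}$ are positive constants, and there is one more unknown $v$, with
\begin{equation}\label{netv}
p=v-1,\qquad\dot v=-(k_{21}q+k_{22}p)v.
\end{equation}

\begin{lemma}[Network]\label{L:net}
Let $n$, $D$, $b_0$, the $k_{ij}$ and a nonempty open interval $\mathcal I\subset(0,\infty)$ be given. There exist $\Lambda$, $N$, positive numbers $\alpha$, $c_\ell$, and values $b_*,b_{\ell,h}\in\mathcal I$, for which the network has a regular centre of order $D$ with $K(0)=(1,\dots,1)$. In case (M) it is attracting.
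\end{lemma}

\begin{lemma}[Patches]\label{L:patch}
Let $B_j\Subset\X$ be open balls with disjoint closures, indexed by the vertices of a finite graph. For each edge $ij$, let $s_{ij}>0$, and let $T_{ij}\Subset\X$ be a connected open set meeting $B_i$ and $B_j$. Assume that the sets $\overline T_{ij}$ are pairwise disjoint, and that $\overline T_{ij}\cap\overline B_l=\emptyset$ for $l\neq i,j$. Then there exist $\tau_k\to\infty$ and smooth positive functions $\phi_k$, constant near $\p\X$, such that $\tau_k(\Delta-\Delta\phi_k/\phi_k)$ collapses to an operator $L_0$ on $E=\operatorname{span}(\mathbf 1_{B_j})$. In the basis $|B_j|^{-1/2}\mathbf 1_{B_j}$, the off-diagonal entries of $L_0$ are $s_{ij}$ on the edges and $0$ elsewhere.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{univ1} and \ref{univ2}]
Let $D$ be given by Lemma \ref{L:real}. The change of unknown $g(t)\mapsto\tau g(\tau t)$ multiplies the diffusion and growth rates by $\tau$ and leaves the kernels unchanged. So we are free to multiply the diffusion rates by a common constant.

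\medskip\noindent\textbf{Step 1: the sink.}
We choose points $x',x''\in\X$, a ball $B_0\Subset\X\setminus\{x',x''\}$ and a continuous function $b\geq0$ with $b(x')<b(x'')$, as follows. We write $\varphi_0=\mathbf 1_{B_0}/|B_0|$.

In case (M), take $x',x''$ with $I(x',\cdot)\neq I(x'',\cdot)$. By Lebesgue's differentiation theorem, $B_0$ can be chosen so that $b=I[\varphi_0]$ takes different values at these points.

In case (D), the smooth positive functions which are constant near $\p\X$ span a dense subspace of $L^2$. So there is such a function $\phi$, with $\|\phi\|_{L^2}=1$, for which $b=I_{12}[\phi]$ is not constant. This gives $x',x''$. As $I_{21}\not\equiv0$, we can choose $B_0$ so that $k_{21}=\int\phi^2I_{21}[\varphi_0]>0$. We set $k_{11}=I_{11}[\varphi_0]$ and $k_{22}=I_{22}[\phi]$.

In both cases, let $b_0$ be the mean of $b$ over $B_0$, let $\mathcal I=(b(x'),b(x''))$, and fix the network given by Lemma \ref{L:net}.

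\medskip\noindent\textbf{Step 2: drawing the network in $\X$.}
This is the only step which uses $d\geq2$. Let $\beta>0$ be small. The set $\X\setminus\overline B_0$ is connected, so it contains distinct points $x_j$, one for each vertex $j\neq0$, with $|b(x_j)-b_j|<\beta$. Let $x_0$ be the centre of $B_0$.

The graph is planar, so it can be drawn without crossings in $\X$. The compactly supported diffeomorphisms of a connected manifold of dimension at least two act transitively on tuples of distinct points. We may thus assume that each vertex $j$ is at $x_j$. A small closed ball around $x_0$ meets only the edges ending at $x_0$. After a radial homeomorphism, supported in a ball slightly larger than $B_0$, the same is true of $\overline B_0$.

For $j\neq0$, let $B_j$ be any small enough ball centred at $x_j$. Shorten each edge slightly at both ends, and take a thin neighbourhood $T_{ij}$ of the remaining arc. These sets satisfy the assumptions of Lemma \ref{L:patch}.

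\medskip\noindent\textbf{Step 3: the projected system.}
For an edge $j\to i$, let $M_{ij}\in\{\alpha,\alpha c_\ell\}$ be the corresponding transfer rate in \eqref{net}. Apply Lemma \ref{L:patch} with $s_{ij}=\beta M_{ij}$. Give the vertices $0$, $(\ell,h)$, $*$ the levels $0$, $h$, $N+1$, and use in $E$ the basis
$$\varphi_j=\beta^{-\operatorname{level}(j)}\,|B_0|^{-1/2}|B_j|^{-1/2}\,\mathbf 1_{B_j}.$$
In this basis, for each edge $j\to i$, the entries of $L_0$ are $(L_0)_{ij}=M_{ij}$ and $(L_0)_{ji}=\beta^2M_{ij}$. For $j\neq0$, the norm $\|\varphi_j\|_{L^2}$ does not depend on the radius of $B_j$, so $\varphi_j\rightharpoonup0$ as this radius tends to $0$. For any kernel, $\{I(x,\cdot)\}$ is compact in $L^2$, and therefore $I[\varphi_j]\to0$ uniformly.

Let $\chi_\ell$ be smooth, equal to $1$ on the balls $B_{\ell,h}$, $1\le h\le N$, and to $0$ on the other balls. Let $V$ be smooth and constant on each ball. Set $V_r=V+\sum r_\ell\chi_\ell$, and let $F(g,r)$ be
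\begin{align*}
&(V_r-I[g])g&&\text{in case (M)},\\
&\Big((V_r-I_{11}[g_1]-I_{12}[g_2])g_1,\ (k_{21}+k_{22}-I_{21}[g_1]-I_{22}[g_2])g_2\Big)&&\text{in case (D)}.
\end{align*}
In case (M), let $L_k=\tau_k(\Delta-\Delta\phi_k/\phi_k)$. In case (D), we add the second component $\tau_k\frac{m_2}{m_1}(\Delta-\Delta\phi/\phi)$, which collapses to $0$ on $\R\phi$, and we replace $E$ by $E\times\R\phi$. Then $\dot g=L_kg+F(g,r)$ is \eqref{mono} or \eqref{sys}, with the given kernels, smooth growth rates, and diffusion rates proportional to the given ones.

Write the system $\dot g=L_0g+\pi_EF(g,r)$ in the coordinates $g=\sum u_j\varphi_j$, or $g=(\sum u_j\varphi_j,v\phi)$. For a bounded function $W$, the projection of $W\varphi_j$ is $\varphi_j$ times the mean of $W$ over $B_j$. We choose the values of $V$ on the balls so that the diagonal linear terms are exactly those of \eqref{net}. All the other coefficients are as close as we wish to those of the network, if we take first $\beta$ and then the radii of the $B_j$, $j\neq0$, small enough. By Lemma \ref{L:pers}(i), the projected system has a regular centre whose steady state has positive coordinates. By Lemma \ref{L:pers}(iii), the full equation has a regular centre $(K_k,r^k)$ for large $k$, which is attracting in case (M).

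\medskip\noindent\textbf{Step 4: positivity.}
Each component of $K_k(0)$ is a null vector of a Schr\"odinger operator, namely the corresponding component of $L_k$ plus a potential which converges uniformly. The limit matrix in Lemma \ref{L:pers}(ii) is irreducible, has nonnegative off-diagonal entries, and has a positive null vector. By the Perron-Frobenius theorem, $0$ is its largest eigenvalue and is simple. Hence, for large $k$, the second eigenvalue of the Schr\"odinger operator is negative, and $0$ is its principal eigenvalue. So the component has a strict sign on $\overline\X$. This sign is positive, because its limit in $L^2$ is nonnegative and nonzero. We conclude with Lemma \ref{L:real}.
\end{proof}

\subsection{The proof of Lemma \ref{L:net}}

For $\nu\in\C^n$ we write $\nu\cdot z=2\re\sum_j\nu_jz_j$. We denote by $\hat\gamma(\lambda)=\int_0^\infty e^{-\lambda s}\gamma(s)ds$ the Laplace transform. Set
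\begin{align*}
\Pi(\lambda)&=\lambda+b_*,&\Sigma&=\{\re\lambda\geq0\}&&\text{in case (M)},\\
\Pi(\lambda)&=b_*-(\lambda+k_{11})(\lambda+k_{22})/k_{21},&\Sigma&=\ii\R&&\text{in case (D)},
\end{align*}
where $b_*\in\mathcal I$ is chosen so that $\Pi(0)\neq0$. Then $\inf_\Sigma|\Pi|>0$. To obtain (C1), we must solve the network equations in $\PP$, with $\p$ in place of the time derivative. We do so with $r=0$.

\medskip\noindent\textbf{Step 1: the source.}
Let $p=2\re\sum_jz_j$ and $P=2\re\sum_jz_j/(\ii j)$, so that $\p P=p$. In case (M), let $Q=P$. In case (D), let $v=1+p$ and $Q=-(k_{22}P+\log v)/k_{21}$. In both cases set
$$q=\p Q,\qquad u_0=1+q,\qquad u_*=\exp(-b_*P-k_{11}Q-S^2|z|^2),$$
where $S>0$ is free. Since $\p|z|^2=0$, the first equation of \eqref{net} holds, and so does \eqref{netv} in case (D). We have
$$w_0:=u_0/u_*=e^{S^2|z|^2}G(z),\qquad G=(1+q)e^{b_*P+k_{11}Q}.$$
A direct computation gives, in both cases,
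\begin{equation}\label{G}
G(z)=1-\nu^\circ\cdot z+O(|z|^2),\qquad\nu^\circ_j=-\Pi(\ii j)/(\ii j).
\end{equation}

\noindent\textbf{Step 2: a moment problem.}
Let $\mathcal C\subset\PP$ be the convex cone generated by the elements $e^{-\nu\cdot z}$, $\nu\in\C^n$. If $\mathfrak l$ is a nonzero linear form on $\PP$, then $\nu\mapsto\mathfrak l(e^{-\nu\cdot z})$ is a nonzero polynomial. So these elements span $\PP$. If moreover $\mathfrak l\geq0$ on $\mathcal C$, then $\mathfrak l(e^{|z|^2})>0$, because $e^{|z|^2}$ is a Gaussian average of the $e^{-\nu\cdot z}$. By separation, $e^{|z|^2}$ is interior to $\mathcal C$. Hence $e^{|z|^2}G(z/S)$ is interior to $\mathcal C$ for a large $S$, which we now fix. The cone is invariant under dilations of $z$, so $w_0$ is interior as well. Subtracting from $w_0$ a small multiple of the sum of a basis made of exponentials, we obtain
\begin{equation}\label{mom}
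w_0=\sum_{\ell=1}^\Lambda c_\ell^\infty e^{-\nu^\ell\cdot z},\qquad c_\ell^\infty>0,\qquad\operatorname{span}_\ell\big(e^{-\nu^\ell\cdot z}\big)=\PP.
\end{equation}
By \eqref{G}, $\sum c_\ell^\infty=1$ and $\sum c_\ell^\infty\nu^\ell=\nu^\circ$.

\medskip\noindent\textbf{Step 3: the profiles of the chains.}
Fix $\psi\in C_c^\infty(0,1)$ with $\psi\geq0$ and $\int\psi=1$. Then $|\hat\psi(\zeta)|\leq C/(1+|\zeta|)$ for $\re\zeta\geq-1$. Moreover $\hat\psi'(0)\neq0$, and $|\hat\psi(\zeta)|<1$ if $\re\zeta\geq0$ and $\zeta\neq0$. For $\eta>0$ and complex numbers $d_j$ with $d_{-j}=\overline{d_j}$, consider the real function
$$\gamma(s)=\eta\,\psi(\eta s)\sum_{1\leq|j|\leq n}d_je^{\ii js},\qquad\hat\gamma(\lambda)=\sum_{1\leq|j|\leq n}d_j\,\hat\psi\Big(\frac{\lambda-\ii j}\eta\Big).$$
The real linear map $(d_j)_{j\geq1}\mapsto(\hat\gamma(\ii j))_{j\geq1}$ tends to the identity of $\C^n$ as $\eta\to0$. For small $\eta$ we thus obtain functions $\gamma_\nu$, depending $\R$-linearly on $\nu$ and supported in $(0,T)$, $T=1/\eta$, such that
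$$\hat\gamma_\nu(\ii j)=\nu_j\quad(1\leq j\leq n),\qquad\|\gamma_\nu\|_\infty\leq C\eta|\nu|.$$
Let $\Theta(\lambda)=\Pi(\lambda)+\lambda\hat\gamma_{\nu^\circ}(\lambda)$. By \eqref{G}, $\Theta(\ii j)=0$ for $1\leq|j|\leq n$. We claim that, for small $\eta$, these zeros are simple and are the only ones in $\Sigma$.

Indeed, as $\eta\to0$,
$$\Theta(\ii j+\eta\zeta)\to\Pi(\ii j)\big(1-\hat\psi(\zeta)\big)\qquad\text{uniformly for }|\zeta|\leq1.$$
By Hurwitz's theorem, there is $c>0$ such that $\ii j$ is simple and is the only zero within distance $c\eta$ of $\ii j$. Suppose that other zeros $\lambda_\eta\in\Sigma$ exist along a sequence $\eta\to0$. On $\Sigma$ we have $|\lambda\hat\gamma_{\nu^\circ}(\lambda)|\leq C\eta|\lambda|/\min_j|\lambda-\ii j|$, while $|\Pi|$ is bounded below. So a subsequence of $\lambda_\eta$ tends to some $\ii j$. The equation $\Theta(\lambda_\eta)=0$ then gives $\hat\psi((\lambda_\eta-\ii j)/\eta)\to1$. Hence $(\lambda_\eta-\ii j)/\eta\to0$, a contradiction.

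We fix $\eta$ so small that the claim holds and that each $b_*+\gamma_\ell$ takes its values in $\mathcal I$, where $\gamma_\ell=\gamma_{\nu^\ell}$. We set
$$\alpha=N/T,\qquad b_{\ell,h}=b_*+\gamma_\ell(h/\alpha).$$
It remains to choose $N$ large, and the weights $c_\ell$.

\medskip\noindent\textbf{Step 4: condition (C1).}
In terms of $w_{\ell,h}=u_{\ell,h}/u_*$ and $w_0$, the last two equations of \eqref{net} read
\begin{align}
\alpha(w_{\ell,h+1}-w_{\ell,h})&=\big(\p-r_\ell+\gamma_\ell(h/\alpha)p\big)w_{\ell,h},\qquad w_{\ell,N+1}=1,\label{chain}\\
\sum_\ell c_\ell w_{\ell,1}&=w_0+\alpha^{-1}\big(\p+(b_0-b_*)p\big)w_0.\label{sink}
\end{align}
For large $N$, \eqref{chain} determines the $w_{\ell,h}\in\PP$. It is the Euler scheme, with step $1/\alpha$, of the linear differential equation $w'(s)=(\p-r_\ell+\gamma_\ell(s)p)w(s)$, $w(T)=1$, in the finite dimensional space $\PP$. The solution of this equation is
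$$w(s)=\exp\Big(r_\ell(T-s)-\int_s^T\gamma_\ell(s')\,p\big(e^{-(s'-s)J}z\big)ds'\Big).$$
As $N\to\infty$, we thus have $w_{\ell,1}\to w(0)=e^{r_\ell T}e^{-\nu^\ell\cdot z}$, locally uniformly in $r_\ell\in\C$. In particular, at $r_\ell=0$,
\begin{equation}\label{lim}
w_{\ell,1}\to e^{-\nu^\ell\cdot z},\qquad\frac{dw_{\ell,1}}{dr_\ell}\to Te^{-\nu^\ell\cdot z}.
\end{equation}
Now \eqref{sink} is a linear system for $(c_\ell)$, which converges to the surjective system \eqref{mom}. So it has solutions $c_\ell\to c_\ell^\infty$, and they are positive for large $N$.

This defines $K$, and $K(0)=(1,\dots,1)$. The coefficient of $z_j$ in $K$ is nonzero, since its coefficient in $p$ is $1$. It is an eigenvector of the linearization for the eigenvalue $\ii j$. Eigenvectors for the distinct eigenvalues $\pm\ii j$ are independent, so $K'(0)$ is injective.

\medskip\noindent\textbf{Step 5: condition (C2).}
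We solve the linearized equations, with arbitrary right-hand sides in $\PP$, by variations such that $\delta u_*=0$. Note that $u_*$ and $v$ are invertible in $\PP$.

The source equation prescribes $b_*\delta p+k_{11}\delta q$. In case (M), this determines $\delta p=\delta q$. In case (D), equation \eqref{netv} also prescribes $\p(\delta p/v)+k_{22}\delta p+k_{21}\delta q$. After eliminating $\delta q$, we have to invert
$$\delta p\mapsto\Pi(0)\delta p-(k_{11}/k_{21})\,\p(\delta p/v).$$
This operator is triangular with respect to the degree. Its diagonal part $\Pi(0)-(k_{11}/k_{21})\p$ is invertible, since $\Pi(0)$ is real and nonzero.

For the same reason, the operators $\alpha+\p+b_{\ell,h}p+k_{11}q$ are invertible. So for any $\delta r$ the chain equations determine $\delta u_{\ell,N},\dots,\delta u_{\ell,1}$ in turn. The result $\delta u_{\ell,1}$ is affine in $\delta r_\ell$, with slope $u_*\,dw_{\ell,1}/dr_\ell$. By \eqref{mom} and \eqref{lim}, these slopes span $\PP$ for large $N$. We can therefore choose $\delta r$ so as to solve the sink equation.

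\medskip\noindent\textbf{Step 6: condition (C3).}
Linearize the network at $(1,\dots,1)$ in the variables $u_*$, $w_{\ell,h}$, $w_0$ (and $v$). The variations $\delta w$ obey a triangular system with diagonal $-\alpha$, forced by $\delta p$. For variations proportional to $e^{\lambda t}$, and with $\vartheta=\alpha/(\lambda+\alpha)$, it gives
$$\delta w_0=-\Gamma_N(\lambda)\delta p,\qquad\Gamma_N(\lambda)=\frac{b_0-b_*}{\lambda+\alpha}+\sum_\ell c_\ell\sum_{h=1}^N\frac{\gamma_\ell(h/\alpha)}{\alpha}\,\vartheta^{h+1}.$$
Hence $\delta q=\delta u_*-\Gamma_N\delta p$. The other equations are $\lambda\delta u_*+b_*\delta p+k_{11}\delta q=0$ and, in case (D), $(\lambda+k_{22})\delta p+k_{21}\delta q=0$. By Schur's formula, the characteristic polynomial is a nonzero constant times
$$(\lambda+\alpha)^{\Lambda N+1}\,\Theta_N(\lambda),\qquad\Theta_N(\lambda)=\Pi(\lambda)+\lambda\Gamma_N(\lambda).$$
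As $N\to\infty$, $\Gamma_N$ tends to $\sum c_\ell^\infty\hat\gamma_\ell=\hat\gamma_{\nu^\circ}$, so $\Theta_N\to\Theta$ locally uniformly in $\C$. Moreover,
$$\lambda\Gamma_N(\lambda)=(b_0-b_*)(1-\vartheta)+\sum_\ell c_\ell\sum_{h=1}^N\gamma_\ell(h/\alpha)(\vartheta^h-\vartheta^{h+1}).$$
For $\re\lambda\geq0$ we have $|\vartheta|\leq1$, and summation by parts bounds this expression by $2|b_0-b_*|+\sum c_\ell\int|\gamma_\ell'|$. So the zeros of $\Theta_N$ in $\Sigma$ stay in a bounded set. By Step 3 and Hurwitz's theorem, for large $N$ there are at most $2n$ of them, counted with multiplicity. By (C1) they include $\pm\ii,\dots,\pm n\ii$. This proves (C3), and shows that the centre is attracting in case (M). \qed

\subsection{The proofs of Lemmas \ref{L:real}, \ref{L:pers} and \ref{L:patch}}

We use the centre manifold theorem with parameters in the following form (see \cite[Chapter 6]{He} and \cite[Chapter 2]{HI}). Let $\bar g$ be a steady state of \eqref{abs} for $r=r^0$. Let $\HH=E_c\oplus E_h$ be the spectral splitting of the linearization, where $E_c$ corresponds to the imaginary axis. For every $D$ there is a $C^{D+2}$ map $\Psi$, from a neighbourhood of $(0,r^0)$ in $E_c\times\R^\Lambda$ to $E_h\cap\operatorname{dom}L$, with $\Psi(0,r^0)=0$, such that $\mathcal M_r=\{\bar g+y+\Psi(y,r)\}$ is locally invariant and contains all the steady states near $\bar g$. If no eigenvalue has a positive real part, then a compact invariant set near $\bar g$ which is asymptotically stable in $\mathcal M_r$ is asymptotically stable in $\HH$.

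\begin{proof}[Proof of Lemma \ref{L:real}]
\textbf{Step 1: choice of $D$.}
The map
$$\Xi(\xi,\theta)=e^{\theta J}(2+\xi_1,\ \xi_2+\ii\xi_3,\ \dots,\ \xi_{2n-2}+\ii\xi_{2n-1})$$
is a diffeomorphism from $\{|\xi|<2\}\times\T$ onto an open subset of $\{0<|z|<4\}$. It sends $\p_\theta$ to the field $Jz$. Extend $f$ with compact support in $\{|\xi|<2\}$. Approximate the image of $(f,0)$ under $\Xi$, in $C^1(\{|z|\leq4\})$, by a polynomial field $Z$ with $Z(0)=0$. We do this so closely that the pull-back of $Z$ is within $\eps/2$ of $(f,0)$ in $C^1(\B\times\T)$. Take $D\geq2$ larger than the degree of $Z$.

\medskip\noindent\textbf{Step 2: all nearby jets are realized.}
Let $(K,r^0)$ be the regular centre, and $\bar g=K(0)$. Let $Y$ be a polynomial field of degree at most $D$, close to $J$, with $Y(0)=0$. By (C2) and the implicit function theorem, there are pairs $(K_Y,r_Y)$, tending to $(K,r^0)$ as $Y\to J$, such that
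\begin{equation}\label{inv}
\p_YK_Y=LK_Y+F(K_Y,r_Y)\quad\text{in }\PP\otimes\HH.
\end{equation}
Let $y(z)$ be the $E_c$-component of $K_Y(z)-\bar g$. By (C1) and (C3), $K'(0)$ is an isomorphism onto $E_c$. So $y$ is a diffeomorphism on a neighbourhood of $0$ which does not depend on $Y$, and $\tilde K=\bar g+y+\Psi(y,r_Y)$ parametrizes $\mathcal M_{r_Y}$. In this chart the equation becomes $\dot z=\tilde Y(z)$, with $\tilde Y$ bounded in $C^{D+1}$ uniformly in $Y$. The pair $(\tilde K,\tilde Y)$ satisfies \eqref{inv} without truncation, and $\tilde K-K_Y$ takes its values in $E_h$.

We claim that $(\tilde K,\tilde Y)$ and $(K_Y,Y)$ agree up to degree $D$. The point $K_Y(0)$ is a steady state, so it lies on $\mathcal M_{r_Y}$. Hence $\tilde K(0)=K_Y(0)$ and $\tilde Y(0)=0$. Let $\mathcal L$ be the linearization at this point. Its eigenvalues near $\pm\ii,\dots,\pm n\ii$ have a spectral subspace $E_c^Y$ of dimension $2n$, with $E_c^Y\cap E_h=\{0\}$. The rest of its spectrum stays at a fixed distance from $\ii\R$. The ranges of $\tilde K'(0)$ and $K_Y'(0)$ are invariant under $\mathcal L$, have dimension $2n$, and carry eigenvalues near $\pm\ii j$. So both equal $E_c^Y$. It follows that $\tilde K'(0)=K_Y'(0)$, and then $\tilde Y'(0)=Y'(0)=:Y_1$.

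Suppose that the pairs agree below a degree $j$, $2\leq j\leq D$. Their differences $\delta K$, $\delta Y$ of degree $j$ satisfy
$$(\p_{Y_1}-\mathcal L)\delta K=-K_Y'(0)\,\delta Y.$$
The right-hand side takes its values in $E_c^Y$. The eigenvalues of $\p_{Y_1}$ on $\PP$ are close to $\ii\R$, so $\p_{Y_1}-\mathcal L$ is injective modulo $E_c^Y$. Thus $\delta K$ takes its values in $E_c^Y\cap E_h$. Hence $\delta K=0$ and $\delta Y=0$, which proves the claim.

\medskip\noindent\textbf{Step 3: rescaling.}
Take $Y(z)=Jz+\sigma^DZ(z/\sigma)$, which tends to $J$ as $\sigma\to0$. Use the variable $\zeta=z/\sigma$ and the time $\sigma^{D-1}t$. By Taylor's formula, $\dot z=\tilde Y(z)$ becomes
$$\dot\zeta=\omega J\zeta+Z(\zeta)+O(\sigma)\quad\text{in }C^1(\{|\zeta|\leq4\}),\qquad\omega=\sigma^{1-D}.$$
For small $\sigma$, this is \eqref{red} with $\Phi=\tilde K(\sigma\,\Xi)$. Each value of $\Phi$ is the value at time $1$ of a solution on $\mathcal M_{r_Y}$ which stays close to $\bar g$ in $L^2$ on $[0,1]$. By \eqref{smooth} it is uniformly close to $\bar g$, hence strictly positive. The assertion on stability is part of the centre manifold theorem.
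\end{proof}

\begin{proof}[Proof of Lemma \ref{L:pers}]
(i) By (C2) and the implicit function theorem, (C1) and (C2) persist. Then $\pm\ii,\dots,\pm n\ii$ remain eigenvalues. By continuity of the spectrum they remain simple, and the other eigenvalues stay on the same side of $\ii\R$.

(ii) Let $\mathcal R_k=(1-L_k)^{-1}$ and $\lambda_0>1+\sup\|C_k\|$. We have
$$(\lambda_0-L_k)^{-1}=\mathcal R_k\big(1+(\lambda_0-1)\mathcal R_k\big)^{-1}\to(\lambda_0-L_0)^{-1}\pi_E.$$
By a Neumann series, $(\lambda_0-L_k-C_k)^{-1}\to(\lambda_0-L_0-\pi_EC|_E)^{-1}\pi_E$ in norm. The nonzero eigenvalues of these compact operators converge with their multiplicities. This suffices, because every eigenvalue of $L_k+C_k$ satisfies $\re\lambda\leq\|C_k\|$ and $|\operatorname{Im}\lambda|\leq\|C_k\|$, so that those in the half-plane stay bounded.

(iii) For a bounded operator $\mathcal R$, set $\mathcal G(K,r,\mathcal R)=K-\mathcal R\big(K+F(K,r)-\p K\big)$. This is a polynomial map with values in $\PP\otimes\HH$. The equation in (C1) is $\mathcal G(K,r,\mathcal R_k)=0$ for the full system. For the projected one it is $\mathcal G(K,r,\mathcal R_\infty)=0$, with $\mathcal R_\infty=(1-L_0)^{-1}\pi_E$.

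At the given centre, the derivative of $\mathcal G$ in $(K,r)$ maps $(\PP\otimes E)\times\R^\Lambda$ onto $\PP\otimes E$, and it sends $(\delta K,\delta r)$ to $\delta K$ modulo $\PP\otimes E$. So it is onto. The implicit function theorem, with parameter $\mathcal R$, gives converging zeros $(K_k,r^k)$ at which the derivative is still onto. The equation shows that $K_k\in\PP\otimes\operatorname{dom}L_k$, and (C1) holds. Solving the linearized equation with a right-hand side in the range of $\mathcal R_k$, and applying $1-L_k$, gives (C2). Finally, (C3) and the attracting property follow from (C1) and (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:patch}]
Let $\tau>0$, and let $\phi$ be measurable and bounded between two positive constants. For $g\in L^2$ set $\mathcal R_{\phi,\tau}g=\phi w$, where $w\in H^1$ solves
\begin{equation}\label{weak}
\tau\int\phi^2\nabla w\cdot\nabla\zeta+\int\phi^2w\zeta=\int\phi g\zeta\qquad\text{for all }\zeta\in H^1.
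\end{equation}
If $\phi$ is smooth and constant near $\p\X$, then $L=\tau(\Delta-\Delta\phi/\phi)$ is nonpositive and $\mathcal R_{\phi,\tau}=(1-L)^{-1}$. We take three successive limits, and the lemma follows by a diagonal choice. Recall that $\mathcal R_k\to\mathcal R$ in norm if $\mathcal R$ is compact and $\mathcal R_kg_k\to\mathcal Rg$ strongly whenever $g_k\rightharpoonup g$.

\medskip\noindent\textbf{Step 1: smoothing.}
Any $\phi$ as above is an almost everywhere limit of smooth functions $\phi_k$, constant near $\p\X$, with the same bounds. If $g_k\rightharpoonup g$, the solutions $w_k$ of \eqref{weak} are bounded in $H^1$. They converge, weakly in $H^1$ and strongly in $L^2$, to the solution for $(\phi,g)$. Hence $\mathcal R_{\phi_k,\tau}\to\mathcal R_{\phi,\tau}$.

\medskip\noindent\textbf{Step 2: the limit $\tau\to\infty$.}
Let $B=\bigcup B_j$, and let $\varrho$ be bounded between two positive constants. Take $\phi^2=1$ on $B$ and $\phi^2=\varrho/\tau$ elsewhere. If $g_\tau\rightharpoonup g$, then \eqref{weak} with $\zeta=w_\tau$ gives
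$$\tau\int_B|\nabla w_\tau|^2+\int_{\X\setminus B}\varrho|\nabla w_\tau|^2+\int_Bw_\tau^2\leq\|g_\tau\|_{L^2}^2.$$
So $w_\tau$ is bounded in $H^1$. Any weak limit $w$ belongs to the space $\mathcal W$ of the functions of $H^1$ which are constant on each ball, and
$$\int\varrho\nabla w\cdot\nabla\zeta+\int_Bw\zeta=\int_Bg\zeta\qquad\text{for all }\zeta\in\mathcal W.$$
This determines $w$, and $\phi w_\tau\to\mathbf 1_Bw$ in $L^2$. Thus $\mathcal R_{\phi,\tau}\to(1-L^\varrho)^{-1}\pi_E$, where $-L^\varrho$ is the operator on $E$ with quadratic form
$$\mathcal Q_\varrho\Big(\sum w_j\mathbf 1_{B_j}\Big)=\inf\Big\{\int\varrho|\nabla w|^2\ :\ w\in H^1,\ w=w_j\text{ on each }B_j\Big\}.$$

\noindent\textbf{Step 3: choice of $\varrho$.}
Let $C_{ij}$ be the infimum of $\int_{T_{ij}}|\nabla w|^2$ over the $w\in H^1$ equal to $1$ on $B_i$ and to $0$ on $B_j$. It is positive, by Poincar\'e's inequality on a connected finite union of balls in $T_{ij}$ which meets $B_i$ and $B_j$. Set $\kappa_{ij}=s_{ij}(|B_i||B_j|)^{1/2}$ and $\varrho_0=\sum(\kappa_{ij}/C_{ij})\mathbf 1_{T_{ij}}$, with one term for each edge. Then
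$$\mathcal Q_{\varrho_0}\Big(\sum w_j\mathbf 1_{B_j}\Big)=\sum\kappa_{ij}(w_i-w_j)^2.$$
Indeed, the lower bound follows from the definition of $C_{ij}$. For the upper bound, we glue almost optimal functions for the different edges to any admissible function. We do so with cut-offs equal to $1$ near $\overline T_{ij}$, whose supports are disjoint and avoid the other balls.

As $\delta\downarrow0$, $\mathcal Q_{\varrho_0+\delta}$ decreases to $\mathcal Q_{\varrho_0}$, since two infima commute. So $L^{\varrho_0+\delta}$ converges to a nonpositive operator $L_0$ with the required entries.
\end{proof}

\end{document}
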